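# On the first moment of quadratic twists against a real character of large conductor

Claude

*Autonomous unpublished manuscript*

**Abstract**

Let $f$ be a fixed newform of even weight and odd squarefree level. We prove a subconvex bound, with respect to $q$, for the double Dirichlet series $\sum_d L(f\otimes\chi_d,1/2)\chi_d(q)|d|^{-s}$. It gives cancellation in the twisted first moment over $|d|\asymp X$ as soon as $X\ge q^{0.87}$, whereas the known formulas require $X>q$. We deduce it from a subconvex bound in the level aspect for Rankin–Selberg convolutions of half-integral weight.

## Contents

1. Introduction
2. Preliminaries
3. The theorem on convolutions
4. The theorems on quadratic twists

## 1 Introduction

Mollifying or resonating the central values of the quadratic twists of a modular form, as in [RS] or [HL], requires their average against a character $d\mapsto\chi_d(q)$. The available asymptotic formulas say nothing once $q$ is as large as the discriminants. This limit is the convexity bound for a Dirichlet series with no Euler product, and our purpose is to pass it.

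We first fix notation. Let $f$ be a newform of weight $2k$, trivial character and odd squarefree level $N_0$. Let $w_p$ be its Atkin–Lehner eigenvalues and $\lambda(n)$ its Hecke eigenvalues, normalized so that $|\lambda(p)|\le2$. Let $\mathcal D$ be the set of odd fundamental discriminants $d$ with

$$(-1)^kd>0,\qquad \chi_d(p)=w_p\quad\text{for all }p\mid N_0 .$$

All these twists have root number $+1$. For $q$ squarefree and prime to $2N_0$, put

$$Z(s,q)=\sum_{d\in\mathcal D}\frac{L(f\otimes\chi_d,1/2)\,\chi_d(q)}{|d|^s}.$$

Finally, $\theta=7/64$ is the exponent of Kim and Sarnak [KS] towards the Ramanujan conjecture, and

$$\delta=\frac{1-2\theta}{12}=\frac{25}{384}.$$

**Theorem 1.1** *The series $Z(s,q)$ continues holomorphically to $\mathrm{Re}(s)>1/2$, apart from a possible simple pole at $s=1$ with residue $C(q)\ll q^{-1/2+\varepsilon}$. There is $A>0$ such that, for $1/2+\varepsilon\le\mathrm{Re}(s)\le2$,*

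$$(s-1)Z(s,q)\ll_{f,\varepsilon}|s|^A\,q^{1/2-\delta+\varepsilon}.$$

The convexity exponent is $1/2$. The subconvexity problem for double Dirichlet series of quadratic twists was raised by Hoffstein and Kontorovich [HK]. For the series formed with Dirichlet $L$-functions, it was solved by Blomer [Bl] in the archimedean aspect and by Dahl [Da] for twists by real characters. Theorem 1.1 appears to be the first result of the latter kind in degree two.

Let $V$ be smooth with compact support in $(0,\infty)$, let $\tilde V$ be its Mellin transform, and set

$$S(X,q)=\sum_{d\in\mathcal D}L(f\otimes\chi_d,1/2)\,\chi_d(q)\,V(|d|/X).$$

**Theorem 1.2** *For $X\ge1$ we have*

$$S(X,q)=C(q)\tilde V(1)X+O_{f,V,\varepsilon}\big(X^{1/2+\varepsilon}q^{167/384+\varepsilon}\big).$$

A formula of this shape was proved by Radziwiłł and Soundararajan [RS]. The best error term until now was $X^{1/2+\varepsilon}q^{1/2+\varepsilon}$, obtained by Shen [She] for level one and the discriminants $8d$; see also [HL]. It improves on the trivial bound $X$ only if $X>q$. Theorem 1.2 does so if $X>q^{167/192+\varepsilon}$. In particular, the central values are shared equally between the fields where $q$ splits and those where it is inert.

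**Corollary 1.1** *Let $V\ge0$ be nonzero and supported in $[1,2]$. For $q$ a large prime, $q^{0.87}\le X<q/2$, and either sign,*

$$\sum_{\substack{d\in\mathcal D\\ \chi_d(q)=\pm1}}L(f\otimes\chi_d,1/2)V(|d|/X)=\Big(\frac12+O\big(q^{-1/10000}\big)\Big)S(X,1).$$

The proofs go through modular forms of weight $\kappa=k+1/2$. For $4N_0\mid Q$, let $S_\kappa(Q,f)$ be the space of cusp forms

$$h(z)=\sum_{n\ge1}b(n)n^{(\kappa-1)/2}e(nz)$$

of weight $\kappa$, level $Q$ and trivial character which satisfy, for all primes $p\nmid Q$,

(1) $$b(p^2n)+\epsilon_p(n)p^{-1/2}b(n)+b(n/p^2)=\lambda(p)b(n),\qquad \epsilon_p(n)=\Big(\frac{(-1)^kn}{p}\Big).$$

If $g$ is a second form, with coefficients $a(n)$, we write

$$R(h,g,s)=\sum_{n\ge1}b(n)\overline{a(n)}\,n^{-s}.$$

Petersson norms are taken with respect to the probability measure, and $\zeta_Q$ is the zeta function without its Euler factors at the primes dividing $Q$.

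**Theorem 1.3** *Fix $N$ with $4N_0\mid N$, and $g\in S_\kappa(N,f)$. Let $Q=NM$ with $(M,N)=1$, and let $h\in S_\kappa(Q,f)$. Then, for $\mathrm{Re}(s)=1/2$,*

$$\zeta_Q(2s)R(h,g,s)\ll_{g,\varepsilon}\|h\|\,|s|^A\,Q^{1/2-\delta+\varepsilon}.$$

In integral weight, bounds of this type begin with Kowalski, Michel and VanderKam [KMV]. We use the amplification method of Duke, Friedlander and Iwaniec [DFI], in the form for periods due to Venkatesh [Ve] and Michel–Venkatesh [MV]. Our exponent equals the one obtained by Zacharias [Za] in integral weight. There, the convolution of an oldform reduces to that of the newform below it. In half-integral weight it does not, and $Z(s,q)$ is essentially the convolution attached to an oldform of level $Nq$. It is crucial that this level is $Nq$, rather than the level $Nq^2$ of the naive twist.

**Remark.** — The form $f$ is fixed throughout. The question of [HK] in which the conductor of $f$ grows is a different one, and we do not treat it. The hypothesis on $N_0$ allows us to quote Kohnen's formula.

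Section 2 collects the tools. We prove Theorem 1.3 in Section 3, and deduce the other statements in Section 4.

## 2 Preliminaries

Implied constants may depend on $f$, $g$ and $\varepsilon$. A *phase* is a constant of modulus one. In weight $w$, for $\alpha\in SL_2(\mathbf R)$ with bottom row $(c,d)$, we put

$$\Phi|\alpha\,(z)=\Big(\frac{cz+d}{|cz+d|}\Big)^{-w}\Phi(\alpha z).$$

This is an action up to phases. A function of weight $w\in\kappa+2\mathbf Z$ has level $Q$ if $\Phi|\gamma=\nu(\gamma)^{2\kappa}\Phi$ for $\gamma\in\Gamma_0(Q)$, where $\nu$ is the theta multiplier. In even integral weight the multiplier is trivial.

The product $\langle\Phi,\Psi\rangle$ is the mean value of $\Phi\overline\Psi$ on any congruence quotient where it is defined. It is unchanged when both functions are translated by the same rational matrix. We write

$$\Phi^{[m]}(z)=\Phi(m^2z),\qquad \mathrm{ht}(z)=\max_{\gamma\in SL_2(\mathbf Z)}\mathrm{Im}(\gamma z).$$

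To $h$ we attach the bounded function

$$H(z)=y^{\kappa/2}h(z)=\sum_{n\ge1}b(n)n^{-1/2}W(ny)e(nx),\qquad W(y)=y^{\kappa/2}e^{-2\pi y},$$

so that $\|h\|=\|H\|$. We attach $G$ to $g$ in the same way.

By the Rankin–Selberg method, $(s-1)\zeta_Q(2s)R(h,g,s)$ is holomorphic and of finite order for $\mathrm{Re}(s)\ge1/2$, and

(2) $$\operatorname*{Res}_{s=1}R(h,g,s)=\frac{(4\pi)^\kappa}{\Gamma(\kappa)}\langle H,G\rangle .$$

### 2.1 Hecke operators

For a prime $\ell\nmid Q$, Shimura's operator [Sh, §1], normalized, is

(3) $$T_\ell\Phi=\frac1\ell\sum_{\gamma\in\Gamma_0(Q\ell^2)\backslash\Gamma_0(Q)}\nu(\gamma)^{-2\kappa}\,\Phi^{[\ell]}|\gamma .$$

It is self-adjoint on the square-integrable functions of weight $\kappa$ and level $Q$, and (1) says that $T_\ell H=\lambda(\ell)H$.

For $(m,Q)=1$, let $\Delta_m$ be the set of $\xi\in SL_2(\mathbf Q)$ such that $m\xi$ is a primitive integral matrix with lower left entry divisible by $Q$. This set is the double coset of $\mathrm{diag}(m,m^{-1})$ under $\Gamma_0(Q)$. Up to phases, the $\ell^2+\ell$ terms of (3) are the $\Phi|\xi$ with $\xi\in\Gamma_0(Q)\backslash\Delta_\ell$.

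**Lemma 2.1** *Let $\Phi$ be bounded, of weight $\kappa$ and level $Q$, and put $c(m)=|\langle\Phi^{[m]},\Phi\rangle|$. For distinct primes $\ell,\ell'\nmid Q$,*

$$|\langle T_\ell\Phi,T_{\ell'}\Phi\rangle|\le(\ell+1)(\ell'+1)c(\ell\ell'),\qquad \|T_\ell\Phi\|^2\le2\big(c(1)+\ell c(\ell)+\ell^2c(\ell^2)\big).$$

*Proof.* — We have $|\langle\Phi|\xi,\Phi|\xi'\rangle|=c(m)$ whenever $\xi\xi'^{-1}\in\Delta_m$. For distinct primes, $m=\ell\ell'$ always.

For a single prime, the cosets are the vertices at distance $2$ from the origin in the $(\ell+1)$-regular tree of lattices. From any one of them, the numbers of these vertices at distance $0$, $2$, $4$ are $1$, $\ell-1$, $\ell^2$. These distances correspond to $m=1,\ell,\ell^2$. □

Every $n\ge1$ is uniquely $n_0v^2$, where $(v,N)=1$ and $p^2\nmid n_0$ for all $p\nmid N$. Relation (1) for $g$ gives

(4) $$a(n_0v^2)=a(n_0)\prod_{p^i\| v}\alpha_i,$$

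where the real numbers $\alpha_i$, which depend on $p$ and $n_0$, are defined by

(5) $$\alpha_{-1}=\epsilon_p(n_0)p^{-1/2},\qquad\alpha_0=1,\qquad\alpha_{i+1}=\lambda(p)\alpha_i-\alpha_{i-1}\quad(i\ge0).$$

Since $|\lambda(p)|\le2$, we have $|\alpha_i|\le2i+1$ for $i\ge 0$.

In integral weight we need the equidistribution of Hecke points.

**Lemma 2.2** *Let $F_1,F_2$ be square-integrable, of the same even weight, on $\Gamma_0(r)$. For $(D,r)=1$,*

$$\langle F_1(D\,\cdot),F_2\rangle=\langle F_1,1\rangle\langle1,F_2\rangle+O\big(D^{-1/2+\theta+\varepsilon}\|F_1\|\|F_2\|\big),$$

*where the main term is omitted in nonzero weight and the constant depends only on $\varepsilon$. If $F_1$ is an incomplete Eisenstein series, $\theta$ may be replaced by $0$.*

*Proof.* — The projection of $F_1(Dz)$ to level $r$ is the average of $F_1$ over the cyclic isogenies of degree $D$. This averaging operator fixes the constants. Its eigenvalues are $O(D^{-1/2+\theta+\varepsilon})$ on cusp forms, by [KS] and Deligne's bound, and $O(D^{-1/2+\varepsilon})$ on the continuous spectrum. □

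### 2.2 Raised forms and Eisenstein series

To keep the dependence on $s$ polynomial we raise the weight of $G$. Applying $j$ Maass raising operators, normalized to preserve inner products, gives the function of weight $\kappa+2j$

$$G_j(z)=\sum_{n\ge1}a(n)n^{-1/2}W_j(ny)e(nx),\qquad W_j(y)=\Big(\frac{j!}{(\kappa)_j}\Big)^{1/2}W(y)L_j^{(\kappa-1)}(4\pi y).$$

Here $L_j^{(\kappa-1)}$ is the Laguerre polynomial and $(\kappa)_j=\Gamma(\kappa+j)/\Gamma(\kappa)$.

In the disc model centred at $z$, the form $g$ becomes a holomorphic function bounded by $\|G\|_\infty(1-|w|^2)^{-\kappa/2}$. Its $j$-th Taylor coefficient has modulus $((\kappa)_j/j!)^{1/2}|G_j(z)|$. Cauchy's inequality therefore gives

(6) $$\|G_j\|_\infty\ll j^{1/2}\qquad(j\ge1).$$

**Lemma 2.3** *For $(m,N)=1$ we have $\langle G_j^{[m]},G_j\rangle\ll m^{-1+\varepsilon}$, uniformly in $j$.*

*Proof.* — Raising commutes with $z\mapsto m^2z$, so we may take $j=0$. The coefficients of $G^{[m]}$ are $m\,a(n/m^2)$. By (2), the inner product is a constant times

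$$m^{-1}\operatorname*{Res}_{s=1}\sum_n a(n)\overline{a(m^2n)}\,n^{-s}.$$

For $n=n_0v^2$, (4) gives $|a(n)a(m^2n)|\le\tau(m^2)\tau(v^2)^2|a(n_0)|^2$. The residue is therefore $O(\tau(m^2))$. □

For $j\ge1$, let $E$ be the Eisenstein series of level one and weight $2j$ given by

$$E(z,s)=\sum_{(c,d)\ne(0,0)}\frac{y^s}{|cz+d|^{2s}}\Big(\frac{cz+d}{|cz+d|}\Big)^{-2j}.$$

**Lemma 2.4** *For $s=1/2+it$ with $|t|\le j$, we have $E(z,s)\ll j^3\,\mathrm{ht}(z)^{1/2}\log(2\,\mathrm{ht}(z))$.*

*Proof.* — Put $Y=\mathrm{ht}(z)$. We are summing $|v|^{-2s}(v/|v|)^{-2j}$ over a unimodular lattice whose shortest vector has length $Y^{-1/2}$. The dual lattice is a rotation of it. Cut the sum smoothly into dyadic pieces $|v|\asymp\rho$.

There are $O(\log2Y)$ nonempty pieces with $\rho\le Y^{1/2}$. By counting lattice points, each is $O(\rho+Y^{1/2})$.

For $\rho>Y^{1/2}$ we apply Poisson summation. The zero frequency vanishes because $j\neq0$, and three integrations by parts bound the piece by $O(j^3\rho^{-2}Y^{3/2})$. The same argument shows that the sum of the pieces converges locally uniformly for $\mathrm{Re}(s)>0$, so it represents the analytic continuation. Summing over $\rho$ gives the lemma. □

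## 3 The theorem on convolutions

*In this section $s=1/2+it$ and $j=1+\lfloor t^2\rfloor$. The notation $U\lesssim U'$ means $U\ll|s|^AQ^\varepsilon U'$, where $A$ and $\varepsilon$ may change from line to line.*

We will use twice the set

$$\mathcal P=\{\ell\text{ prime}:\ |\lambda(\ell)|\ge5/4\}.$$

It has positive density among the primes by the Sato–Tate theorem [BGHT], which applies because a newform of squarefree level and trivial character has no complex multiplication.

### 3.1 The main integral

For $\mathrm{Re}(w)>1$, Möbius inversion gives

$$\sum_{\substack{c,d\\(d,Q)=1}}\frac{y^w}{|cQz+d|^{2w}}\Big(\frac{cQz+d}{|cQz+d|}\Big)^{-2j}=\sum_{e\mid Q}\frac{\mu(e)}{(Qe)^{w}}E(Qz/e,w).$$

The left side is $2\zeta_Q(2w)$ times the Eisenstein series of weight $2j$ at the cusp $\infty$ of $\Gamma_0(Q)$. We integrate against $H\overline{G_j}$, unfold, and continue to $w=s$. This gives

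(7) $$2\gamma_j(s)\zeta_Q(2s)R(h,g,s)=\mathrm{vol}(\Gamma_0(Q)\backslash\mathbf H)\sum_{e\mid Q}\frac{\mu(e)}{(Qe)^{s}}I(Q/e),$$

where

$$I(D)=\big\langle H,\;G_j\,\overline{E(D\,\cdot,s)}\big\rangle$$

and

$$\gamma_j(s)=\int_0^\infty W(y)W_j(y)y^{s-2}dy=(4\pi)^{1-\kappa-s}\,\frac{\Gamma(s+\kappa-1)\,\Gamma(j+1-s)}{\Gamma(1-s)\sqrt{j!\,(\kappa)_j}}.$$

As $t^2\le j$, Stirling's formula gives $|\Gamma(j+1-s)|\asymp\Gamma(j+1/2)$, and hence $|\gamma_j(s)|\asymp|s|^{-1}$. The volume in (7) is $O(Q^{1+\varepsilon})$. Theorem 1.3 is thus reduced to

(8) $$I(D)\lesssim D^{-\delta}\|H\|\qquad(D\mid Q).$$

Fix $D\mid Q$. Put $P=C_0D^{2\delta}Q^\varepsilon$, with $C_0$ large in terms of $f$ and $\varepsilon$, and truncate the Eisenstein series:

$$\psi(z)=E(z,s)\,\mathbf 1_{\mathrm{ht}(z)\le P^2},\qquad\Phi(z)=G_j(z)\overline{\psi(Dz)}.$$

Then $\Phi$ is bounded, of weight $\kappa$ and level $Q$. We need two estimates.

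**Lemma 3.1** *For $Y\ge1$, the mean value of $|H(z)|^2\,\mathbf 1_{\mathrm{ht}(Dz)>Y}$ is*

$$\ll Y^{-1/2}(\log2Y)(\log Q)\|H\|^2 .$$

**Lemma 3.2** *We have $\langle H,\Phi\rangle\lesssim D^{-\delta}\|H\|$.*

The set where $\mathrm{ht}(Dz)>Y$ has measure $O(1/Y)$. By (6), Lemmas 2.4 and 3.1, and Cauchy's inequality,

$$I(D)-\langle H,\Phi\rangle\lesssim\|H\|\sum_{Y=2^iP^2,\ i\ge0}Y^{-1/4}(\log 2Y)^2\lesssim P^{-1/2}\|H\|.$$

Together with Lemma 3.2, this proves (8) and the theorem.

### 3.2 Proof of the first lemma

As in Soundararajan's work [So], the Hecke relations prevent the mass from escaping into the cusps. Here only multiplication by squares is available.

Let $\sigma=\mathrm{diag}(D^{-1/2},D^{1/2})$. The group $\Gamma'=\sigma^{-1}\Gamma_0(Q)\sigma$ consists of the matrices in $SL_2(\mathbf Z)$ with upper right entry divisible by $D$ and lower left entry divisible by $Q/D$. In particular it contains $\Gamma(Q)$.

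For $\gamma\in SL_2(\mathbf Z)$ put $H_\gamma=H|\sigma\gamma$. Up to a phase, this depends only on $\Gamma'\gamma$, and hence only on $\gamma$ modulo $Q$. Since $H^4$ has even weight and trivial multiplier, $H_\gamma$ has period $4Q$. Write

$$H_\gamma(z)=\sum_{n\ge1}b_\gamma(n)n^{-1/2}W\Big(\frac{ny}{4Q}\Big)e\Big(\frac{nx}{4Q}\Big),$$

and let $\beta(n)$ be the average of $|b_\gamma(n)|^2$ over $\gamma\in SL_2(\mathbf Z/Q\mathbf Z)$.

Let $\mathcal M(Y)$ be the average over $\gamma$ of $\int_Y^\infty\int_0^1|H_\gamma|^2y^{-2}dx\,dy$. This average is invariant under integer translations of $x$, so Parseval's formula gives

$$\mathcal M(Y)=\frac1{4Q}\sum_{n\ge1}\beta(n)J\Big(\frac{nY}{4Q}\Big),\qquad J(x)=\int_x^\infty y^{\kappa-2}e^{-4\pi y}dy.$$

For $Y\ge1$, the mean value in the lemma is $(3/\pi)\mathcal M(Y)$. Also $\mathcal M(1/2)\ll\|H\|^2$, since the corresponding strip is covered by finitely many fundamental domains of $SL_2(\mathbf Z)$.

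We claim that

(9) $$\beta(n)\le16\,\beta(n\ell^2)\qquad\text{for }\ell\in\mathcal P,\ \ell\nmid nQ.$$

Apply $|\sigma\gamma$ to $T_\ell H=\lambda(\ell)H$. As $\xi$ runs over $\Gamma_0(Q)\backslash\Delta_\ell$, the matrices $\sigma^{-1}\xi\sigma\gamma$ represent each $SL_2(\mathbf Z)$-coset of matrices with determinant $1$ and denominator $\ell$ exactly once. Hence

$$\sigma^{-1}\xi\sigma\gamma=\gamma'\cdot\frac1\ell\begin{pmatrix}a&b\\0&d\end{pmatrix},\qquad\gamma'\in SL_2(\mathbf Z),\quad ad=\ell^2,\quad(a,b,d)=1,$$

where $b$ runs modulo $d$ and may be chosen divisible by $Q$.

Modulo $Q$, the matrix $\sigma^{-1}\xi\sigma$ lies in the image of $\Gamma'$. Thus $\gamma'$ lies in $\Gamma'\gamma\,\mathrm{diag}(d/\ell,a/\ell)$ modulo $Q$. With $\eta=\mathrm{diag}(\ell,\ell^{-1})$ modulo $Q$, and stars denoting phases, we obtain

$$\ell\lambda(\ell)H_\gamma(z)=*H_{\gamma\eta^{-1}}(\ell^2z)+\sum_{\substack{b\bmod\ell\\ \ell\nmid b}}*H_\gamma\Big(z+\frac b\ell\Big)+\sum_{b\bmod\ell^2}*H_{\gamma\eta}\Big(\frac{z+b}{\ell^2}\Big).$$

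Compare the coefficients of $e(nx/4Q)$. The first term on the right contributes nothing, because $\ell\nmid n$. The triangle inequality gives

$$|\lambda(\ell)|\,|b_\gamma(n)|\le|b_\gamma(n)|+|b_{\gamma\eta}(n\ell^2)|.$$

Since $|\lambda(\ell)|\ge5/4$, we get $|b_\gamma(n)|\le4|b_{\gamma\eta}(n\ell^2)|$. Squaring and averaging over $\gamma$ proves (9).

Let $K$ be the number of $\ell\in\mathcal P$ with $\ell^2\le Y$. We sum over these primes, using (9) when $\ell\nmid nQ$. As $J$ is decreasing, this gives

$$K\mathcal M(Y)\le\frac{17}{4Q}\sum_{n\ge1}\omega(nQ)\beta(n)J\Big(\frac n{4Q}\Big),$$

where $\omega$ counts prime divisors. Now $\omega(nQ)\ll\log Q+n/Q$ and $J(2x)\le2^{\kappa-1}e^{-4\pi x}J(x)$. The right side is therefore $O(\mathcal M(1/2)\log Q)$. For large $Y$ we have $K\gg Y^{1/2}/\log Y$, and for bounded $Y$ the lemma is trivial. □

### 3.3 Proof of the second lemma

We first show that, for $(m,Q)=1$ and $m\le4P^2$,

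(10) $$c(m)=|\langle\Phi^{[m]},\Phi\rangle|\lesssim m^{-2+2\theta}+D^{-1/2+\theta}\big(1+Pm^{-1/2}\big).$$

Regrouping the four factors gives

$$\langle\Phi^{[m]},\Phi\rangle=\langle F_1(D\,\cdot),F_2\rangle,\qquad F_1=\psi\,\overline{\psi^{[m]}},\qquad F_2=G_j\,\overline{G_j^{[m]}}.$$

Both functions have weight $0$, and their levels are $m^2$ and $Nm^2$. Write $D=D_1D_2$ with $D_1\mid N$ and $D_2\mid M$. We apply Lemma 2.2 on $\Gamma_0(Nm^2)$ to $F_1(D_1\cdot)$ and $F_2$, with the dilation $D_2\asymp D$. It gives

$$c(m)\lesssim|\langle\psi^{[m]},\psi\rangle|\,|\langle G_j^{[m]},G_j\rangle|+D^{-1/2+\theta}\|F_1\|\|F_2\|.$$

By Lemma 2.4 we have $|\psi|^2\lesssim1+\varphi$, where

$$\varphi=\mathrm{ht}\cdot\mathbf 1_{1<\mathrm{ht}\le P^2}.$$

This is an incomplete Eisenstein series, with $\langle\varphi,1\rangle\ll\log P$ and $\|\varphi\|^2\ll P^2$. In particular $\|\psi\|\lesssim1$.

Lemma 2.2 in weight $2j\ne0$ now gives $\langle\psi^{[m]},\psi\rangle\lesssim m^{-1+2\theta}$. With Lemma 2.3, this accounts for the first term of (10). For the second, $\|F_2\|\lesssim1$ by (6), and the last assertion of Lemma 2.2 gives

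$$\|F_1\|^2\lesssim\langle1+\varphi^{[m]},1+\varphi\rangle\lesssim1+P^2/m.$$

This proves (10).

Let $\mathcal L$ be the set of $\ell\in\mathcal P\cap[P,2P]$ not dividing $Q$. Our choice of $P$ ensures that $|\mathcal L|\gg P/\log P$. We insert (10) into Lemma 2.1 and use $4\theta\le1$. For distinct $\ell,\ell'\in\mathcal L$ we find

$$\|T_\ell\Phi\|^2\lesssim1+P^2D^{-1/2+\theta},\qquad\langle T_\ell\Phi,T_{\ell'}\Phi\rangle\lesssim P^{-1}+P^2D^{-1/2+\theta}.$$

Since $H$ is an eigenfunction and each $T_\ell$ is self-adjoint,

$$|\mathcal L|\,\langle H,\Phi\rangle=\Big\langle H,\sum_{\ell\in\mathcal L}\lambda(\ell)^{-1}T_\ell\Phi\Big\rangle .$$

Cauchy's inequality now yields

$$|\langle H,\Phi\rangle|^2\lesssim\big(P^{-1}+P^2D^{-1/2+\theta}\big)\|H\|^2 .$$

As $1/2-\theta=6\delta$, both terms in the bracket are $\lesssim D^{-2\delta}$. □

## 4 The theorems on quadratic twists

By Kohnen's theorem [Ko, Corollary 1], there is a form in $S_\kappa(4N_0,f)$ whose coefficients, suitably scaled, satisfy

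(11) $$|a(|d|)|^2=L(f\otimes\chi_d,1/2)\qquad(d\in\mathcal D).$$

We keep only the coefficients with $(-1)^kn\equiv1\pmod4$ and $\epsilon_p(n)=w_p$ for all $p\mid N_0$. This condition is a linear combination of real characters modulo $4N_0$. The resulting form $g$ therefore belongs to $S_\kappa(N,f)$ with $N=(4N_0)^3$. It still satisfies (11), and it is supported on the integers $|d|v^2$ with $d\in\mathcal D$ and $(v,N)=1$.

### 4.1 Two families of oldforms

Let $N\mid Q$, let $h\in S_\kappa(Q,f)$ have coefficients $b(n)$, and let $p\nmid Q$. Define $A_ph$ and $B_ph$ to have the respective coefficients

$$\epsilon_p(n)b(n)+\sqrt p\,b(n/p^2)\qquad\text{and}\qquad\epsilon_p(n)^2b(n).$$

**Lemma 4.1** *We have $A_ph\in S_\kappa(Qp,f)$ and $B_ph\in S_\kappa(Qp^2,f)$. Moreover*

$$\|A_ph\|^2\le(1+p^{-1})\|h\|^2,\qquad\|B_ph\|\le\|h\|,\qquad\langle A_ph,g\rangle=\frac{\lambda(p)\sqrt p}{p+1}\langle h,g\rangle .$$

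*Proof.* — By (1), the coefficients of $A_ph$ are also

(12) $$\sqrt p\,\big(\lambda(p)b(n)-b(p^2n)\big).$$

The operator $U_p$ preserves the level $Qp$ and multiplies the character by a real character [Sh, Proposition 1.5]. Hence $U_p^2$ preserves both level and character, and $A_ph$ has level $Qp$. The form $B_ph$ is the twist of $h$ by the principal character modulo $p$, so it has level $Qp^2$. Both operations preserve (1) at the other primes.

The norm bounds follow from (2), since the two terms defining $A_ph$ have disjoint supports.

Finally, (3) gives $(p+1)\langle H,G^{[p]}\rangle=\langle H,T_pG\rangle=\lambda(p)\langle H,G\rangle$. By (2), this says

$$\operatorname*{Res}_{s=1}\sum_nb(p^2n)\overline{a(n)}\,n^{-s}=\frac{p\lambda(p)}{p+1}\operatorname*{Res}_{s=1}R(h,g,s).$$

The last formula of the lemma now follows from (12). □

For $r_1r_2$ squarefree and prime to $N$, put

$$h_{r_1,r_2}=\prod_{p\mid r_1}A_p\prod_{p\mid r_2}B_p\;g\ \in\ S_\kappa(Nr_1r_2^2,f).$$

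The lemma shows that

(13) $$\|h_{r_1,r_2}\|\ll r_1^\varepsilon,\qquad\langle h_{r_1,r_2},g\rangle\ll r_1^{-1/2+\varepsilon}.$$

### 4.2 Expression of $Z(s,q)$

Let $\mathrm{Re}(s)>1$. For $d\in\mathcal D$ and $p\nmid N$, write $x=\chi_d(p)=\epsilon_p(|d|)$, $u=p^{-2s}$ and $\lambda=\lambda(p)$.

In (4), the operator $A_p$ replaces $\alpha_i$ by $\sqrt p\,\alpha_{i-1}$ for every $i\ge0$. The operator $B_p$ replaces $\alpha_0$ by $x^2$ and the other $\alpha_i$ by $0$. With

$$P_0=\sum_{i\ge0}\alpha_i^2u^i,\qquad P_1=\sqrt p\sum_{i\ge0}\alpha_{i-1}\alpha_iu^i,\qquad P_2=x^2,$$

we therefore have

(14) $$R(h_{r_1,r_2},g,s)=\sum_{d\in\mathcal D}\frac{L(f\otimes\chi_d,1/2)}{|d|^s}\prod_{p\nmid Nr_1r_2}P_0\prod_{p\mid r_1}P_1\prod_{p\mid r_2}P_2 .$$

In $P_1$ and $P_0$, we separate the term $i=0$ and apply the recurrence (5) to the rest:

$$P_1=x+u\big(\lambda\sqrt p\,P_0-P_1\big),$$

$$P_0=1+u\big(\lambda^2P_0-2\lambda p^{-1/2}P_1+p^{-1}P_2+uP_0\big).$$

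Define

$$\big(c_0(p),c_1(p),c_2(p)\big)=\begin{cases}\big(-\lambda u\sqrt p,\ 1+u,\ 0\big)&\text{if }p\mid q,\\[2pt] \big(1-\lambda^2u-u^2,\ 2\lambda up^{-1/2},\ -up^{-1}\big)&\text{if }p\nmid q.\end{cases}$$

These coefficients do not depend on $d$. The two identities say that $c_0P_0+c_1P_1+c_2P_2$ equals $\chi_d(p)$ if $p\mid q$, and equals $1$ otherwise.

We multiply over all $p\nmid N$, expand, and sum over $d$. Everything converges absolutely, because $P_0=1+O(p^{-2})$ and $P_1,P_2\ll1$. The result is

(15) $$Z(s,q)=\sum_{r_1,r_2}c(r_1,r_2;s)\,R(h_{r_1,r_2},g,s),$$

where

$$c(r_1,r_2;s)=\prod_{p\nmid Nr_1r_2}c_0(p)\prod_{p\mid r_1}c_1(p)\prod_{p\mid r_2}c_2(p).$$

### 4.3 Proof of the theorems

Let $Q=Nr_1r_2^2$. On the line $\mathrm{Re}(s)=1/2$, the function $\zeta_Q(2s)R(h_{r_1,r_2},g,s)$ is bounded by Theorem 1.3 and (13). On the line $\mathrm{Re}(s)=2$, it is $O(Q^\varepsilon)$ by (14). We apply the Phragmén–Lindelöf principle and divide by $\zeta_Q(2s)$. For $1/2+\varepsilon\le\mathrm{Re}(s)\le2$, this gives

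$$(s-1)R(h_{r_1,r_2},g,s)\ll|s|^A(r_1r_2^2)^{\rho},\qquad\rho=\tfrac12-\delta+\varepsilon<\tfrac12 .$$

In this strip $|u|\le p^{-1-2\varepsilon}$, and so

$$|c_0(p)|+|c_1(p)|p^{\rho}+|c_2(p)|p^{2\rho}=\begin{cases}O(p^\rho)&\text{if }p\mid q,\\ 1+O(p^{-1-2\varepsilon})&\text{if }p\nmid q.\end{cases}$$

Hence (15), multiplied by $s-1$, converges absolutely and locally uniformly in the strip, and its sum is $O(|s|^Aq^{\rho+\varepsilon})$.

At $s=1$ we have $c_0(p)\ll p^{-3/2}$ and $c_1(p)\ll1$ for $p\mid q$. Taking residues in (15) and using (2) and (13), we get $C(q)\ll q^{-1/2+\varepsilon}$. This proves Theorem 1.1.

For Theorem 1.2, write

$$S(X,q)=\frac1{2i\pi}\int_{(2)}Z(s,q)\tilde V(s)X^s\,ds$$

and move the contour to $\mathrm{Re}(s)=1/2+\varepsilon$. The pole gives the main term. The remaining integral gives the error term, since $1/2-\delta=167/384$. □

### 4.4 Proof of the Corollary

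We first check that $C(1)>0$. By Waldspurger's theorem [Wa, Théorème 4], a twist of root number $+1$ can be changed into one with nonzero central value without altering the character at any given finite set of places. Thus $L(f\otimes\chi_d,1/2)\ne0$ for some $d\in\mathcal D$, and $g\ne0$.

By (2), $R(g,g,s)$ then has a pole at $s=1$. By (14), $R(g,g,\sigma)\ll Z(\sigma,1)$ for real $\sigma>1$. Hence $C(1)>0$, and $S(X,1)\asymp X$ for large $X$.

Since $2X<q$, no discriminant in the sum is divisible by $q$. The left side of the corollary therefore equals $\frac12\big(S(X,1)\pm S(X,q)\big)$. For $q^{0.87}\le X<q/2$, Theorem 1.2 gives

$$X^{-1}S(X,q)\ll q^{-1/2+\varepsilon}+q^{167/384-0.435+\varepsilon}\ll q^{-1/10000}.$$

This completes the proof. □
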